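\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ku}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\tc}{\widetilde{\chi}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Relations of Nichols algebras]{Relations of Nichols algebras of diagonal type, without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

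\begin{abstract}
We give short proofs of two theorems of Angiono. The first describes the defining relations of a Nichols algebra of diagonal type with finite root system; we obtain them from one formula, valid for all such braidings. The second says that a finite-dimensional pointed Hopf algebra with abelian group is generated by group-like and skew-primitive elements. Neither proof uses the classification of arithmetic root systems, even in rank two.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{1}
Throughout, $\ku$ is an algebraically closed field of characteristic zero. A braided vector space $V$ of diagonal type has a Nichols algebra $\cB(V)$, which is a quotient of the tensor algebra $T(V)$. The lifting method for pointed Hopf algebras \cite{AS2} needs the relations of this quotient when its root system is finite. The following answers are available.
\begin{itemize}
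\item Lusztig \cite{L} and Andruskiewitsch--Schneider \cite{AS1} treated quantum groups and braidings of Cartan type.
\item Angiono \cite{A1} gave a general presentation by commutation rules between PBW generators.
\item In \cite{A2} he reduced it to relations of four kinds. The proof writes down a table of relations and checks, along Heckenberger's classification \cite{H2}, that the Lusztig isomorphisms respect each entry.
\end{itemize}
We let the Lusztig maps produce the relations, so that no such check is needed. We obtain \cite[Theorem 1]{A2} in the following form.

\begin{introthm}\label{thm:A}
If the root system of $\cB(V)$ is finite, then $\cB(V)$ has a finite minimal set of relations, each of one of these kinds:
\begin{enumerate}
\item a quantum Serre relation, or a power $x_i^{N_i}$ at a non-Cartan vertex;
\item the image, under a sequence of Lusztig maps, of a relation of kind $(1)$ for a reflected braiding;
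\item an element obtained as in $(2)$, when each Lusztig map may be followed by taking a component of the coproduct;
\item a power $x_\beta^{N_\beta}$ of a root vector, with $\beta$ in the orbit of a Cartan vertex.
\end{enumerate}
\end{introthm}

Theorem \ref{thm:pres} gives the relations explicitly. It does less than \cite{A2} in one respect: we do not rederive the table \cite[Theorem 3.1]{A2}, which spells out the relations diagram by diagram. Our formula replaces that table. It may produce redundant relations, which are then removed by linear algebra. The table as printed in the arXiv version cannot be proved without amendment; see Remark \ref{rem:table}.

\subsection*{2}
Andruskiewitsch and Schneider conjectured in \cite{AS1} that finite-dimensional pointed Hopf algebras are generated in degree one. The abelian case is \cite[Theorem 2]{A2}, which we prove in full.

\begin{introthm}\label{thm:B}
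A finite-dimensional pointed Hopf algebra whose group of group-like elements is abelian is generated by its group-like and skew-primitive elements.
\end{introthm}

The proof in \cite{A2} extends \cite{AS3,AG} and examines every entry of the table. The simplest proof known to us is that of Heckenberger and Schneider \cite[\S15.5]{HS2}. They avoid the table by reflecting finite-dimensional pre-Nichols algebras, which reduces the problem to the quantum Serre relations. For these they rely on the classification in rank two and on a further study of rank three.

We make the same reduction. The new step is Proposition \ref{prop:serre}, which proves the Serre relations in about a page from the basic properties of the Weyl groupoid. The only infinite-dimensional Nichols algebras that it must recognize are of Cartan type.

\subsection*{3}
Section \ref{sec:prelim} collects preliminaries, including the three facts on root systems that we quote.

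Section \ref{sec:lusztig} constructs reflections of pre-Nichols algebras. That they exist is due to Heckenberger and Schneider \cite{HS1,HS2}; see also \cite{BLS}. We give a direct proof with Lusztig's quasi-$R$-matrix of rank one \cite{L}, because we need to follow generators of ideals. The maps involved come from the Lusztig isomorphisms of \cite{H3}.

Section \ref{sec:pres} proves Theorem \ref{thm:A} by one pass along a longest word of the Weyl groupoid. Comparing Hilbert series under reflections is an idea taken from \cite{A2}.

Section \ref{sec:gen} proves Theorem \ref{thm:B}. The device of adjoining a primitive element to $V$ comes from \cite[Lemma 5.4]{AS3}. Restriction of a root system to a plane appears in \cite{H2,CH}, and Nichols algebras attached to a ray are used in \cite{AAH}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pre-Nichols algebras}
Fix a bicharacter $\chi$ of $\Lambda=\Z^\theta$. Put $\tc(\alpha,\beta)=\chi(\alpha,\beta)\chi(\beta,\alpha)$ and $q_\beta=\chi(\beta,\beta)$. Inside $\chi$, a homogeneous element stands for its degree. Brackets and tensor products are braided:
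\[
[a,b]=ab-\chi(a,b)ba,\qquad (a\ot b)(c\ot d)=\chi(b,c)\,ac\ot bd .
\]
We write $(\ad a)b=[a,b]$ and $(n)_q=1+q+\dots+q^{n-1}$. Let $N_\beta$ be the least $n\ge1$ with $(n)_{q_\beta}=0$, or $\infty$ if there is none.

For a basis $\bb=(\alpha_1,\dots,\alpha_\theta)$ of $\Lambda$, let $T=T_\bb$ be the free algebra on primitive elements $x_i$ of degree $\alpha_i$. It is a braided Hopf algebra, graded by $\Lambda$ and also by length. Set $q_{ij}=\chi(\alpha_i,\alpha_j)$, $\tq_{ij}=q_{ij}q_{ji}$ and $N_i=N_{\alpha_i}$.

A \emph{pre-Nichols ideal} is a $\Lambda$-graded ideal and coideal of $T$ lying in length $\ge2$. The quotient by it is a \emph{pre-Nichols algebra}. The largest such ideal is denoted $I$, and $\cB=T/I$ is the Nichols algebra of the matrix $(q_{ij})$.

Let $x_i\ot\partial_i(a)$ and $\partial_i^R(a)\ot x_i$ be the components of $\Delta(a)$ whose first, respectively second, factor has degree $\alpha_i$. The maps $\partial_i,\partial^R_i$ preserve pre-Nichols ideals, and
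\[
\partial_i(ab)=\partial_i(a)b+\chi(a,\alpha_i)\,a\,\partial_i(b),\qquad
\partial_i^R(ab)=a\,\partial^R_i(b)+\chi(\alpha_i,b)\,\partial^R_i(a)b .
\]

\begin{lemma}\label{lem:degen}
\begin{enumerate}
\item[(a)] Let $J\subset T$ be an ideal and coideal of finite codimension, not necessarily graded, which meets the span of $1,x_1,\dots,x_\theta$ trivially. Then $T$ has a pre-Nichols quotient of dimension $\dim T/J$.
\item[(b)] Let $z_1,\dots,z_n$ be linearly independent homogeneous primitive elements of a finite-dimensional pre-Nichols algebra. Then the Nichols algebra of the matrix $(\chi(z_i,z_j))$ is finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Order $\N_0^\theta$ by length and then lexicographically. The resulting filtration of $T/J$ is respected by product and coproduct. So $\gr(T/J)$ is a $\Lambda$-graded quotient bialgebra of $\gr T=T$. By hypothesis no $x_i$ vanishes in it.

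(b) Apply (a) to the kernel of the map from the free algebra on $z_1,\dots,z_n$.
\end{proof}

Let $H_A$ denote the $\Lambda$-graded Hilbert series of a pre-Nichols algebra $A$, and let $\Sigma(A)$ be the support of the power series $H_A/H_\cB$. Thus $\Sigma(A)\subset\N_0\bb$, and $\Sigma(A)=\{0\}$ if and only if $A=\cB$.

\begin{lemma}\label{lem:sigma}
If $\bar A$ is a pre-Nichols quotient of $A$, then $\Sigma(\bar A)\subset\Sigma(A)$.
\end{lemma}

\begin{proof}
We use the freeness argument of Milnor and Moore. Let $C\subset F$ be the graded duals of $\bar A$ and $A$. Lift a homogeneous basis $(\bar f_i)$ of $F/C^+F$ to homogeneous $f_i\in F$. By induction on length, the $f_i$ generate the left $C$-module $F$.

The map $F\to F\ot F/C^+F$ induced by $\Delta$ is $C$-linear. It sends $f_i$ to $1\ot\bar f_i$ plus terms with shorter second factor. Applying it to a relation $\sum c_if_i=0$ and looking at the longest $f_i$ that occur, we see that the $f_i$ are a basis over $C$.

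Hence $H_A/H_{\bar A}$ has nonnegative coefficients and constant term $1$. So does $H_{\bar A}/H_\cB$, and their product is $H_A/H_\cB$.
\end{proof}

\subsection{Root systems}
Let $\Phi_+$ be the set of degrees of the generators of a PBW basis of $\cB$ \cite{K,H1}, and $\Phi=\Phi_+\cup-\Phi_+$. It is finite if $\dim\cB<\infty$. For $i\neq j$ put
\[
m_{ij}=\min\{n\in\N_0:(n+1)_{q_{ii}}(1-q_{ii}^n\tq_{ij})=0\}.
\]
The vertex $i$ is \emph{Cartan} if $q_{ii}^{m_{ij}}\tq_{ij}=1$ for all $j\ne i$. When $N_i<\infty$, this just says that every $\tq_{ij}$ is a power of $q_{ii}$. The \emph{reflection} of $\bb$ at $p$ is the basis $s_p\bb$ given by
\[
\alpha_p'=-\alpha_p,\qquad \alpha'_j=\alpha_j+m_{pj}\alpha_p\quad(j\ne p).
\]
We keep $\chi$ fixed and let only the basis change. Suppose that $\Phi$ is finite. We quote the following from \cite{H1}.
\begin{enumerate}
\item[(R1)] All $m_{ij}$ are finite, $\Phi\cap\Z\alpha_i=\{\pm\alpha_i\}$, and $\alpha_j+k\alpha_i\in\Phi$ if and only if $0\le k\le m_{ij}$.
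\item[(R2)] The positive roots for $s_p\bb$ are $(\Phi_+\setminus\{\alpha_p\})\cup\{-\alpha_p\}$. In particular $\Phi$ does not change.
\item[(R3)] If all vertices are Cartan, then the $-m_{ij}$ are the off-diagonal entries of a Cartan matrix of finite type.
\end{enumerate}

Let $g$ be a real linear form that vanishes on no root. By (R2), reflecting at a basis element with $g<0$ lowers the number of positive roots with $g<0$. Therefore:
\begin{equation}\label{eq:walk}
\text{finitely many such reflections lead to a basis on which }g>0.
\end{equation}
Take $g=-\hgt$, where $\hgt$ is the height with respect to $\bb$. We obtain bases $\bb=\bb_0,\bb_1,\dots,\bb_\ell$ with $\bb_t=s_{i_t}\bb_{t-1}$ and $\bb_\ell\subset-\Phi_+$. The $i_t$-th element $\beta_t$ of $\bb_{t-1}$ lies in $\Phi_+$, and $\Phi_+=\{\beta_1,\dots,\beta_\ell\}$. We call this sequence a \emph{longest path}. It is a reduced expression of the longest element of the Weyl groupoid.

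\section{Lusztig maps for pre-Nichols algebras}\label{sec:lusztig}

Fix a vertex $p$ such that all $m_j:=m_{pj}$ are finite. Write $\alpha=\alpha_p$, $x=x_p$, $q=q_{pp}$, $N=N_p$ and $u_{j,k}=(\ad x)^kx_j$ for $j\neq p$. Note that $m_j<N$. A standard induction on $k$ gives
\begin{equation}\label{eq:cop}
\Delta(u_{j,k})=u_{j,k}\ot1+\sum_{i=0}^k\binom ki_q\prod_{s=k-i}^{k-1}(1-q^s\tq_{pj})\;x^i\ot u_{j,k-i}.
\end{equation}

The \emph{basic relations at $p$} are the Serre relations $u_{j,m_j+1}$, together with $x^N$ if $N<\infty$. The element $x^N$ is primitive, and so is $u_{j,m_j+1}$ when $q^{m_j}\tq_{pj}=1$. Otherwise $m_j+1=N$ and $u_{j,N}=[x^N,x_j]$. So the basic relations generate a pre-Nichols ideal. Let $\cT$ be the quotient.

Let $K\subset\cT$ be generated by the $u_{j,k}$ with $0\le k\le m_j$. Then
\[
K\text{ is free on these elements, and }\cT=\bigoplus_{0\le n<N}Kx^n .
\]
Indeed, $T$ modulo the Serre relations is the Ore extension of that free algebra defined by $[x,u_{j,k}]=u_{j,k+1}$ and $u_{j,m_j+1}=0$. In it $x^N$ is normal, because $[x^N,x_j]=u_{j,N}=0$.

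By \eqref{eq:cop}, $\Delta(K)\subset\cT\ot K$ and $\partial_p^R(K)=0$. Also $\partial:=\partial_p$ preserves $K$, and $\partial u_{j,k}$ is a nonzero multiple of $u_{j,k-1}$ for $1\le k\le m_j$. For homogeneous $a$ put
\[
D(a)=\chi(a,\alpha)^{-1}\partial(a),\qquad E(a)=\chi(\alpha,a)^{-1}[x,a].
\]
These operators preserve $K$ and satisfy
\begin{gather}
D(ab)=aD(b)+\chi(b,\alpha)^{-1}D(a)b,\quad E(ab)=aE(b)+\chi(\alpha,b)^{-1}E(a)b,\label{eq:leib}\\
(ED-qDE)(a)=\bigl(1-\tc(\alpha,a)^{-1}\bigr)a.\label{eq:comm}
\end{gather}
The last identity is a rewriting of $\partial[x,a]=(1-\tc(\alpha,a))a+q[x,\partial a]$.

Now let $T'=T_{s_p\bb}$, with generators $x_j'$ and $y=x'_p$, and define $\cT'$ in the same way. The integers $m_j$ do not change. In fact $\tq_{pj}$ is replaced by $q^{-2m_j}\tq_{pj}^{\,-1}$, so either the two are equal or neither is a power of $q$.

Put $v_{j,0}=x_j'$ and $v_{j,k+1}=[v_{j,k},y]$. The antipode sends $(\ad y)^kx_j'$ to a nonzero multiple of $v_{j,k}$, so the $v_{j,m_j+1}$ may serve as the Serre relations of $\cT'$. The mirror image of the preceding discussion gives $\cT'=\bigoplus_{n<N}y^nK'$. Here $K'$ is free on the $v_{j,k}$ with $0\le k\le m_j$, and $\partial_p(K')=0$.

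We identify $K'$ with $K$ through the isomorphism of $\Lambda$-graded algebras $v_{j,k}\mapsto D^k(u_{j,m_j})$. Then in $\cT'$
\begin{equation}\label{eq:swap}
[a,y]=D(a),\qquad \partial^R_p(a)=E(a)\qquad(a\in K).
\end{equation}
To see this, note that both sides of each equation obey the same rule \eqref{eq:leib}, so it suffices to consider the generators $v_{j,k}$. For them the first equation holds by definition. For the second, expanding $\partial_p^R[a,y]$ shows that $\partial^R_p$ satisfies \eqref{eq:comm} in place of $E$. Both $\partial_p^R$ and $E$ kill $v_{j,0}=u_{j,m_j}$, so they agree on $v_{j,k}$ by induction on $k$.

Thus $K$ has two coproducts, $\Delta:K\to\cT\ot K$ and $\Delta':K\to K\ot\cT'$. We compare them inside $\cT\ot\cT'$, completed with respect to the length of the first factor. The element
\[
\Theta=\sum_{0\le n<N}\frac{q^{-\binom n2}}{(n)_q!}\;x^n\ot y^n
\]
of this algebra is invertible.

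\begin{lemma}\label{lem:theta}
For all $a\in K$ we have $\Theta\,\Delta(a)=\Delta'(a)\,\Theta$.
\end{lemma}

\begin{proof}
Let $a$ be homogeneous. Iterating $xa=\chi(\alpha,a)(ax+Ea)$ and $\chi(a,\alpha)ay=ya+\partial a$ gives
\begin{equation}\label{eq:iter}
\begin{split}
\chi(\alpha,a)^{-n}x^na&=\sum_i\binom ni_qq^{\binom i2}E^i(a)\,x^{n-i},\\
\chi(a,\alpha)^{n}ay^n&=\sum_i\binom ni_qq^{\binom i2}y^{n-i}\,\partial^i(a).
\end{split}
\end{equation}
Now use $\binom{i+l}2=\binom i2+\binom l2+il$, and $x^N=y^N=0$ if $N<\infty$. Comparing the coefficients of $E^i(a)x^l\ot y^{i+l}$ and of $x^{i+l}\ot y^l\partial^i(a)$, we get
\begin{equation}\label{eq:conj}
\Theta(a\ot1)=\Bigl(\sum_{i<N}\frac{E^i(a)\ot y^i}{(i)_q!}\Bigr)\Theta,\qquad
(1\ot a)\Theta=\Theta\sum_{i<N}\frac{x^i\ot\partial^i(a)}{(i)_q!}.
\end{equation}
If $a$ is a generator of $K$, then \eqref{eq:cop}, its mirror image and \eqref{eq:swap} say that
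\[
\Delta(a)=a\ot1+\sum_{i<N}\frac{x^i\ot\partial^i(a)}{(i)_q!},\qquad
\Delta'(a)=1\ot a+\sum_{i<N}\frac{E^i(a)\ot y^i}{(i)_q!}.
\]
So the lemma holds for generators by \eqref{eq:conj}. It follows in general because $\Delta$ and $\Delta'$ are algebra maps.
\end{proof}

\begin{proposition}\label{prop:refl}
There is an order-preserving bijection $A\leftrightarrow A'$ between the pre-Nichols quotients of $\cT$ and those of $\cT'$, such that
\[
A=\bigoplus_{n<N}(K/M)\,x^n,\qquad A'=\bigoplus_{n<N}y^n\,(K/M)
\]
for one and the same ideal $M$ of $K$. The two Nichols algebras correspond to each other. Moreover $\dim A=\dim A'$ and $\Sigma(A)=\Sigma(A')$.
\end{proposition}

We say that $A$ and $A'$ are \emph{reflections} of each other.

\begin{proof}
Call a graded ideal $M\subset(K^+)^2$ of $K$ \emph{stable} if $D$ and $E$ preserve it. Then $M\ku[x]$ and $\ku[y]M$ are ideals of $\cT$ and $\cT'$ lying in length $\ge2$. Write $A$ and $A'$ for the quotients.

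Let $J$ be the kernel of a pre-Nichols quotient of $\cT$, and $M=J\cap K$. Since $\partial^R_p(ax^n)=(n)_q\,ax^{n-1}$ for $a\in K$, we have $J=M\ku[x]$. The ideal $M$ is preserved by $D$ and $E$. It contains no $x_j$, hence no generator $u_{j,k}$, so it is stable. In the same way, every pre-Nichols quotient of $\cT'$ has kernel $\ku[y]M$ with $M$ stable.

Now let $M$ be stable. Then $M\ku[x]$ is a coideal if and only if $\Delta(M)$ vanishes in $A\ot K/M$. Likewise $\ku[y]M$ is a coideal if and only if $\Delta'(M)$ vanishes in $K/M\ot A'$. Both spaces embed in the completion of $A\ot A'$, so the two conditions are equivalent by Lemma \ref{lem:theta}.

This gives the bijection. The largest $M$ that occurs, say $M_0$, defines both Nichols algebras. Finally, $\Sigma(A)$ and $\Sigma(A')$ both equal the support of $H_{K/M}/H_{K/M_0}$.
\end{proof}

We next follow generators through this bijection. Define the \emph{Lusztig map} $L:T'\to T$ on words by
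\begin{equation}\label{eq:L}
L(1)=1,\qquad L(wx_j')=L(w)\,(\ad x_p)^{m_{pj}}x_j\ \ (j\ne p),\qquad L(wx'_p)=D(L(w)).
\end{equation}
It is linear and preserves $\Lambda$-degrees. By \eqref{eq:swap}, it induces the projection $\cT'=K\oplus y\cT'\to K\subset\cT$.

For a pre-Nichols ideal $J'$ of $T'$, let $\cR(J')\subset T$ be the ideal that defines the reflection of $\cT'/J'\cT'$. Say that $k\in\N_0$ is \emph{admissible} for $\gamma\in\Lambda$ if
\[
k=N-1,\qquad\text{or}\qquad k<N\ \text{ and }\ q^k=\tc(\alpha,\gamma).
\]
If $q\neq1$, at most two values of $k$ are admissible.

\begin{lemma}\label{lem:gens}
We have $\partial^kL(J')\subset\cR(J')$ for all $k$. Suppose that $J'$ is generated by a set $X$ of homogeneous elements. Then $\cR(J')$ is generated by the basic relations at $p$ and the elements $\partial^kL(r)$, where $r\in X$ and $k$ is admissible for $\deg r$.
\end{lemma}

\begin{proof}
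Work in $\cT'$ and $\cT$, where the two ideals become $\ku[y]M$ and $M\ku[x]$. The first claim holds because $L(\ku[y]M)=M$ is stable.

Let $J^\circ\subset\cT$ be the ideal generated by the listed elements, and put
\[
M^\circ=\{a\in K: D^k(a)\in J^\circ\text{ for all }k\ge0\}.
\]
This is a graded ideal of $K$ preserved by $D$, so $\ku[y]M^\circ$ is an ideal of $\cT'$. It suffices to show that it contains $\ku[y]M$. By induction on length in $\cT'$, we need only treat an element $r\in X$, and we may assume the claim for shorter elements.

Write $r=a+\sum_{n\ge1}y^na_n$ with $a=L(r)$ and $a,a_n\in M$. The elements $a_n$ and $E(a)$ of $M$ are shorter than $r$, so they lie in $M^\circ$. Iterating \eqref{eq:comm} gives
\[
ED^{k+1}(a)=q^{k+1}D^{k+1}E(a)+(k+1)_q\bigl(1-q^k\tc(\alpha,a)^{-1}\bigr)D^k(a).
\]
The ideal $J^\circ$ is preserved by $E$. So if $k<N$ is not admissible and $D^{k+1}(a)\in J^\circ$, then $D^k(a)\in J^\circ$. If $k$ is admissible, then $D^k(a)\in J^\circ$ by definition. Finally $D^k(a)=0$ for large $k$, and $D^N(a)=0$ when $N<\infty$, by \eqref{eq:iter}. Descending induction on $k$ gives $a\in M^\circ$.
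\end{proof}

\section{A presentation by generators and relations}\label{sec:pres}

Assume that $\Phi$ is finite, and fix a longest path. Let $T_t=T_{\bb_t}$. Let $L_t:T_t\to T_{t-1}$ and $\cR_t$ be the constructions of Section \ref{sec:lusztig} at the vertex $i_t$. The \emph{root vectors} are
\[
x_{\beta_t}=L_1\cdots L_{t-1}(x_{i_t})\in T_0=T .
\]
The \emph{descendants} of a homogeneous $r\in T_{t-1}$ are the elements
\begin{equation}\label{eq:desc}
\partial_{i_1}^{k_1}L_1\,\partial_{i_2}^{k_2}L_2\cdots\partial_{i_{t-1}}^{k_{t-1}}L_{t-1}(r)\in T ,
\end{equation}
where each $k_s$ is admissible, at the root $\beta_s$, for the degree $\deg r-\sum_{s<u<t}k_u\beta_u$. Only finitely many of them are nonzero.

\begin{theorem}\label{thm:pres}
The ideal $I$ is generated by the following elements, for $1\le t\le\ell$:
\begin{enumerate}
\item[(a)] the descendants of the Serre relations $(\ad x_{i_t})^{m_{i_tj}+1}x_j$ of $T_{t-1}$, for $j\ne i_t$;
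\item[(b)] the descendants of $x_{i_t}^{N_{\beta_t}}\in T_{t-1}$, if $i_t$ is not a Cartan vertex of $\bb_{t-1}$;
\item[(c)] the power $x_{\beta_t}^{N_{\beta_t}}$, if $i_t$ is a Cartan vertex of $\bb_{t-1}$ and $N_{\beta_t}<\infty$.
\end{enumerate}
\end{theorem}

The following criterion is used for both of our main theorems.

\begin{lemma}\label{lem:key}
For $0\le t\le\ell$ let $A_t$ be a pre-Nichols quotient of $T_t$. Suppose that each $A_{t-1}$ is the reflection at $i_t$ of a quotient of $A_t$. Then $A_0=\cB$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:refl} and Lemma \ref{lem:sigma},
\[
\Sigma(A_0)\subset\Sigma(A_1)\subset\dots\subset\Sigma(A_\ell)\subset\N_0\bb_\ell\subset-\N_0\bb .
\]
Since also $\Sigma(A_0)\subset\N_0\bb$, we get $\Sigma(A_0)=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
Put $J_\ell=0$ and $J_{t-1}=\cR_t(J_t)$. Lemma \ref{lem:key} gives $J_0=I$. By Lemma \ref{lem:gens}, $I$ is therefore generated by the descendants of the basic relations at $i_t$ in $T_{t-1}$, for $1\le t\le\ell$.

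It remains to show that, at a Cartan step $t$ with $n=N_{\beta_t}<\infty$, the descendants of $x_{i_t}^n$ can be replaced by the single element $x_{\beta_t}^n$. Note that $\tc(n\beta_t,\Lambda)=1$. In particular the choice $k_1=\dots=k_{t-1}=0$ is admissible.

Let $J^\circ_{t-1}$ be the pre-Nichols ideal generated by the Serre relations at $i_t$, which are all primitive. Put $J^\circ_{s-1}=\cR_s(J_s^\circ)$ for $s<t$. By Lemma \ref{lem:gens}, $J_0^\circ$ is generated by the elements (a) of step $t$ and the descendants of the basic relations of the earlier steps.

Let $w_s$ be the class of $L_{s+1}\cdots L_{t-1}(x_{i_t})$ in $T_s/J^\circ_s$. We prove, for $s=t-1,\dots,0$:
\begin{enumerate}
\item[(i)] the first tensor factors of $\Delta(w_s)$ have degrees in $\N_0\bb$;
\item[(ii)] $w_s^n$ is primitive and has zero bracket, on either side, with every element.
\end{enumerate}
For $s=t-1$ this holds because $[x_{i_t}^n,x_j]=(\ad x_{i_t})^nx_j=0$.

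Assume (i) and (ii) for some $s\ge1$. Use the notation of Section \ref{sec:lusztig} at $p=i_s$, with $A=T_{s-1}/J^\circ_{s-1}$ and its reflection $A'$. Let $w$ be the image of $w_s$ in $A'$, and $z=w^n$.

Since $\deg y=-\beta_s\notin\N_0\bb$, condition (i) gives $\partial_p(w)=0$ in $A'$. This means that $w\in K/M$. Hence $L_s$ sends $w_s$ to $w$ and $w_s^n$ to $z$, now regarded in $A$; in particular $w_{s-1}=w$. We have $\Delta(w)=\Theta^{-1}\Delta'(w)\Theta$ and $\deg x=\beta_s\in\N_0\bb$, which proves (i) for $s-1$.

By (ii) and \eqref{eq:swap}, $D(z)=E(z)=0$. So $z$ has zero bracket with $x$ as well as with $K/M$. By \eqref{eq:conj}, $\Theta$ commutes with $z\ot1$ and $1\ot z$, so $z$ is primitive in $A$. This proves (ii) for $s-1$.

We have seen along the way that $\partial_{i_s}^kL_s$ sends $w_s^n$ to $w_{s-1}^n$ if $k=0$, and to $0$ otherwise. So modulo $J^\circ_0$, one descendant of $x_{i_t}^n$ equals $x_{\beta_t}^n$ and the others vanish. The replacement can thus be made for $t=1,\dots,\ell$ in turn.
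\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The elements (a) and (b) are of kind $(1)$ if $t=1$. For $t>1$ they are of kind $(2)$ if all $k_s$ vanish. Otherwise they are of kind $(3)$, because $(k)_q!^{-1}x_p^k\ot\partial_p^k(a)$ is a component of $\Delta(a)$ for $k<N_p$. The elements (c) are of kind $(4)$.

List the nonzero generators by increasing length, and discard each one that lies in the ideal generated by its predecessors. The remaining ones give a basis of $I/(T^+I+IT^+)$, so they form a minimal set of relations.
\end{proof}

\begin{remark}\label{rem:table}
Consider Cartan type $A_3$ at $-1$: all $q_{ii}=-1$, $\tq_{12}=\tq_{23}=-1$ and $\tq_{13}=1$. After reflection at $2$ we have the Serre relation $[x_1',x_3']$. Its image
\[
L([x_1',x_3'])=[[x_2,x_1],[x_2,x_3]]
\]
lies in $I$ and contains the word $x_2x_1x_2x_3$.

In the arXiv version of \cite[Theorem 3.1]{A2}, the relation $[x_{ijk},x_j]_c$ is listed only when $\tq_{ij}\ne-1$. So the only entries there of degree at most $\alpha_1+2\alpha_2+\alpha_3$ are, up to scalars, $x_2^2$ and $[x_1,x_3]$. No element of the ideal they generate contains that word. The side condition therefore has to be relaxed.
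\end{remark}

\section{Generation in degree one}\label{sec:gen}

The aim is to show that the basic relations hold in every finite-dimensional pre-Nichols algebra. We use three elementary observations.
\begin{itemize}
\item In rank one with $N_1=\infty$, the Nichols algebra is a polynomial ring. So $\dim\cB<\infty$ forces each $q_{ii}$ to be a root of unity different from $1$, by Lemma \ref{lem:degen}(b).
\item By the same lemma, finite dimension passes to subsets of $\bb$.
\item By Proposition \ref{prop:refl}, it also passes to reflections of $\bb$.
\end{itemize}

\begin{lemma}\label{lem:rank2}
Let $\theta=2$ and $\xi\in\ku^\times$. If $(q_{11},\tq_{12},q_{22})$ equals $(\xi,\xi^4,\xi^4)$ or $(\xi,\xi^2,-\xi)$, then $\dim\cB=\infty$.
\end{lemma}

\begin{proof}
Suppose not. Then $q_{11},q_{22}$ are roots of unity different from $1$, and this forces $\tq_{12}\neq1$. As $\tq_{12}$ is a power of both $q_{11}$ and $q_{22}$, both vertices are Cartan. By (R3), one of $m_{12},m_{21}$ is $1$ and the other is at most $3$.

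In the first case, $m_{12}=1$ gives $\xi^5=1$ and $m_{21}=4$, while $m_{21}=1$ gives $\xi^4=-1$ and $m_{12}=4$. The second case is symmetric under $\xi\mapsto-\xi$, and $m_{12}=1$ gives $\xi^3=1$ and $m_{21}=4$.
\end{proof}

\begin{lemma}\label{lem:plane}
Assume that $\dim\cB<\infty$.
\begin{enumerate}
\item[(a)] Let $P\subset\Lambda\ot\mathbb R$ be a plane spanned by roots. There are $\beta,\gamma\in\Phi_+\cap P$, both in one basis obtained from $\bb$ by reflections, such that $\Phi_+\cap P\subset\N_0\beta+\N_0\gamma$.
\item[(b)] Let $\eta\in\Phi_+$ have $j$-th coordinate $1$, and let $i\ne j$. If $\tc(\alpha_i,\eta)\ne1$, then $\eta+\alpha_i$ or $\eta-\alpha_i$ is a root.
\end{enumerate}
\end{lemma}

We call $\{\beta,\gamma\}$ the \emph{base} of $P$.

\begin{proof}
(a) Choose a linear form $f$ that vanishes on $P$ and on no root outside $P$. Apply \eqref{eq:walk} to $g=f+\varepsilon\hgt$, with $\varepsilon>0$ small. This gives a basis $\mathbf c$ on which $g>0$, hence $f\geq0$. A root in $\Phi_+\cap P$ has $g>0$ and $f=0$, so it is a sum of elements of $\mathbf c\cap P$. Therefore $\mathbf c\cap P$ has two elements, and both have positive height.

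(b) The base of the plane through $\alpha_i$ and $\eta$ contains $\alpha_i$, which has height one. Let $\gamma$ be its other element. The $j$-th coordinate shows that $\eta=\gamma+k\alpha_i$ with $k\geq0$. Now apply (R1) to $\mathbf c$. If $k>0$, then $\eta-\alpha_i$ is a root. If $k=0$, then $\eta+\alpha_i$ is a root, since $\tc(\alpha_i,\gamma)\neq1$.
\end{proof}

\begin{proposition}\label{prop:serre}
In a finite-dimensional pre-Nichols algebra, the basic relations hold at every vertex.
\end{proposition}

\begin{proof}
Consider the vertex $1$, and write $q=q_{11}$ and $N=N_1<\infty$. The element $x_1^N$ is primitive and has self-braiding $q^{N^2}=1$. So it vanishes, by Lemma \ref{lem:degen}(b). This also gives the Serre relations with $m_{1j}=N-1$.

Suppose then that $m=m_{12}\le N-2$, so that $\tq_{12}=q^{-m}$, and that the primitive element $z=(\ad x_1)^{m+1}x_2$ is nonzero. By Lemma \ref{lem:degen}(b), the Nichols algebra of $x_1,x_2,z$ is finite-dimensional. From now on we work with this algebra of rank three and with its root system $\Phi\subset\Z^3$. Its bicharacter factors through the map
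\[
\pi:\Z^3\to\Z^2,\qquad \alpha_1\mapsto\alpha_1,\quad\alpha_2\mapsto\alpha_2,\quad\alpha_3\mapsto(m+1)\alpha_1+\alpha_2 .
\]
Put $n=N-2-m\ge0$. Then
\begin{equation}\label{eq:diagram}
\begin{gathered}
\tq_{12}=q^{-m},\qquad \tq_{13}=q^{-n},\qquad q_{33}=q^{m+1}q_{22},\qquad q_{22}=q^{n+1}q_{33},\\
\tq_{23}=q_{22}^2\,q^{-m(m+1)}=q_{33}^2\,q^{-n(n+1)} .
\end{gathered}
\end{equation}
So $m_{13}=n$, and these formulas are symmetric under exchanging $(2,m)$ with $(3,n)$. Let $\gamma_k=k\alpha_1+\alpha_2+\alpha_3$. Note that $\tc(\alpha_1,\gamma_k)=q^{2k+2}$.

\smallskip
\noindent\emph{Claim. No two consecutive terms of $\gamma_0,\dots,\gamma_{N-1}$ are both roots.}

Define the \emph{level} of $a\alpha_1+b\alpha_2+c\alpha_3$ to be $b+c$. By (R1), $\pi$ maps the roots of level one bijectively onto the set $\{h\alpha_1+\alpha_2:0\le h\le N-1\}$.

If the claim fails, then some $\gamma_k$ with $0\le k\le N-1$ and $k+m+1$ even is a root. Since $k+m+1\le2(N-1)$, we have $\pi(\gamma_k)=2\pi(\beta)$ for a root $\beta$ of level one. The roots $\beta$ and $\gamma_k$ are not proportional; let $P$ be the plane they span.

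On $P$, the map $\pi$ is the level times $\pi(\beta)$. So $P$ contains no root of level zero, and $\beta$ is its only root of level one. Hence the base of $P$ consists of $\beta$ and a root of level at least two, and the latter must be $\gamma_k$. But
\[
\bigl(q_\beta,\ \tc(\beta,\gamma_k),\ q_{\gamma_k}\bigr)=(q_\beta,\ q_\beta^4,\ q_\beta^4),
\]
which contradicts Lemma \ref{lem:rank2}. The claim is proved.

\smallskip
\noindent\emph{Case 1: $\tq_{23}\ne1$.} Then $\gamma_0$ is a root and $\gamma_0-\alpha_1$ is not. By the claim, $\gamma_1$ is not a root either, so Lemma \ref{lem:plane}(b) gives $q^2=1$. Thus $q=-1$ and $m=n=0$. Now $(q_{22},\tq_{23},q_{33})=(q_{22},q_{22}^2,-q_{22})$, which contradicts Lemma \ref{lem:rank2}.

\smallskip
\noindent\emph{Case 2: $\tq_{23}=1$ and $mn=0$.} By the symmetry of \eqref{eq:diagram} we may take $m=0$. Then $q_{22}^2=1$, so $q_{22}=-1$. Now $(q_{11},\tq_{13},q_{33})=(q,q^2,-q)$, which again contradicts Lemma \ref{lem:rank2}.

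\smallskip
\noindent\emph{Case 3: $\tq_{23}=1$ and $m,n\ge1$.} Here $N\ge4$. The element $\alpha_1+\alpha_2$ is a root, and $\tc(\alpha_3,\alpha_1+\alpha_2)=q^{-n}\ne1$. So $\gamma_1$ is a root by Lemma \ref{lem:plane}(b). By the claim $\gamma_0$ and $\gamma_2$ are not, and the same lemma gives $q^4=1$.

Thus $N=4$ and $m=n=1$. By \eqref{eq:diagram}, $\tq_{12}=\tq_{13}=q^{-1}$ and $\{q_{22},q_{33}\}=\{q,q^{-1}\}$. All three vertices are Cartan, the diagram is connected, and one of $m_{21},m_{31}$ equals $3$. No connected Cartan matrix of finite type and rank three has an entry $-3$. This contradicts (R3).
\end{proof}

\begin{theorem}\label{thm:prenichols}
Let $S=\bigoplus_{n\ge0}S(n)$ be a finite-dimensional graded braided Hopf algebra with $S(0)=\ku$. Suppose that $S$ is generated by $V=S(1)$ and that $V$ is of diagonal type. Then $S\cong\cB(V)$.
\end{theorem}

\begin{proof}
The algebra $S$ is a quotient of $T$ and maps onto $\cB$, so $\Phi$ is finite. By Lemma \ref{lem:degen}(a), there is a $\Lambda$-graded pre-Nichols algebra $A_0$ with $\dim A_0=\dim S$.

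Choose a longest path. By Proposition \ref{prop:serre}, $A_0$ satisfies the basic relations at $i_1$. So it has a reflection $A_1$ at $i_1$, of the same dimension. Continuing in this way we obtain $A_2,\dots,A_\ell$. Lemma \ref{lem:key} gives $A_0=\cB$, and therefore $\dim S=\dim\cB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use the standard reduction of \cite{AS1}. Let $H$ be the Hopf algebra and $\Gamma$ its group. The graded Hopf algebra of the coradical filtration is $\gr H\cong R\#\ku\Gamma$, where $R(0)=\ku$ and the space of primitive elements of $R$ is $R(1)$.

For a finite-dimensional connected graded braided Hopf algebra, all primitive elements have degree one if and only if the dual is generated in degree one \cite[Lemma 5.5]{AS1}. So $S=R^*$ is generated by $S(1)$, which is of diagonal type because $\Gamma$ is finite abelian. By Theorem \ref{thm:prenichols}, $S$ is a Nichols algebra, so its primitive elements have degree one. Hence $R$ is generated by $R(1)$.

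It follows that $H$ is generated by the term $H_1$ of its coradical filtration. By the Taft--Wilson theorem, $H_1$ is spanned by group-like and skew-primitive elements.
\end{proof}

\begin{thebibliography}{AAH}

\bibitem[AAH]{AAH} N. Andruskiewitsch, I. Angiono, I. Heckenberger, \emph{On finite GK-dimensional Nichols algebras of diagonal type}, arXiv:1803.08804.

\bibitem[AS1]{AS1} N. Andruskiewitsch, H.-J. Schneider, \emph{Finite quantum groups and Cartan matrices}, Adv. Math. 154 (2000), 1--45.

\bibitem[AS2]{AS2} N. Andruskiewitsch, H.-J. Schneider, \emph{Pointed Hopf algebras}, in: New Directions in Hopf Algebras, MSRI Publ. 43 (2002), 1--68.

\bibitem[AS3]{AS3} N. Andruskiewitsch, H.-J. Schneider, \emph{On the classification of finite-dimensional pointed Hopf algebras}, Ann. of Math. 171 (2010), 375--417.

\bibitem[A1]{A1} I. Angiono, \emph{A presentation by generators and relations of Nichols algebras of diagonal type and convex orders on root systems}, J. Eur. Math. Soc. 17 (2015), 2643--2671.

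\bibitem[A2]{A2} I. Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. 683 (2013), 189--251. References are to arXiv:1104.0268.

\bibitem[AG]{AG} I. Angiono, A. Garc\'ia Iglesias, \emph{Pointed Hopf algebras with standard braiding are generated in degree one}, arXiv:1004.3312.

\bibitem[BLS]{BLS} A. Barvels, S. Lentner, C. Schweigert, \emph{Partially dualized Hopf algebras have equivalent Yetter--Drinfel'd modules}, J. Algebra 430 (2015), 303--342.

\bibitem[CH]{CH} M. Cuntz, I. Heckenberger, \emph{Finite Weyl groupoids of rank three}, Trans. Amer. Math. Soc. 364 (2012), 1369--1393.

\bibitem[H1]{H1} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. 164 (2006), 175--188.

\bibitem[H2]{H2} I. Heckenberger, \emph{Classification of arithmetic root systems}, Adv. Math. 220 (2009), 59--124.

\bibitem[H3]{H3} I. Heckenberger, \emph{Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra 323 (2010), 2130--2182.

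\bibitem[HS1]{HS1} I. Heckenberger, H.-J. Schneider, \emph{Yetter--Drinfeld modules over bosonizations of dually paired Hopf algebras}, Adv. Math. 244 (2013), 354--394.

\bibitem[HS2]{HS2} I. Heckenberger, H.-J. Schneider, \emph{Hopf Algebras and Root Systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020. Our account of \S15.5 is from memory; no proof here depends on it.

\bibitem[K]{K} V. Kharchenko, \emph{A quantum analog of the Poincar\'e--Birkhoff--Witt theorem}, Algebra and Logic 38 (1999), 259--276.

\bibitem[L]{L} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\end{thebibliography}

\end{document}
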